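\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Semilinear waves on the Heisenberg group]{The critical power for scattering of radial semilinear waves on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $p=2$ is the threshold for small radial data scattering for $\partial_t^2u+\cL u=|u|^p$, where $\cL$ is the sublaplacian on the first Heisenberg group. For every $p>2$, small, smooth, compactly supported radial data give global solutions which scatter. For $1<p\le2$, no solution scatters to a nonzero free wave.

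Free waves decay only like $t^{-1/2}$, so the equation is of long range type for $p\le3$. We pass below this value by using the parity of the spectrum of the twisted Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\R^2\times\R$ be the Heisenberg group, with the law $(x,s)(x',s')=(x+x',s+s'+\frac12x\wedge x')$ and homogeneous dimension $Q=4$. Let $\cL=-X_1^2-X_2^2$, where $X_1=\partial_{x_1}-\frac12x_2\partial_s$ and $X_2=\partial_{x_2}+\frac12x_1\partial_s$, and put $\Box=\partial_t^2+\cL$. We consider the Cauchy problem
\begin{equation}\label{eq}
\Box u=|u|^p,\qquad (u,\partial_tu)|_{t=0}=\varepsilon(u_0,u_1).
\end{equation}
A function on $G$ is \emph{radial} if it depends only on $|x|$ and $s$. We say that $u$ \emph{scatters} to $u_+$ if $u_+\in C([0,\infty);L^2(G))$, $\Box u_+=0$ and $\|u(t)-u_+(t)\|_2\to0$ as $t\to\infty$.

\begin{theorem}\label{main}
{\rm(a)} Let $p>2$ and let $u_0,u_1\in C_c^\infty(G)$ be real and radial. For all small $\varepsilon>0$, \eqref{eq} has a global finite energy solution with $\|u(t)\|_\infty\les\varepsilon(1+t)^{-1/100}$. This solution scatters, and $u_+\ne0$ unless the data vanish.

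{\rm(b)} Let $1<p\le2$. No distributional solution $u\in C([0,\infty);L^2(G))$ of $\Box u=|u|^p$, radial or not, scatters to a nonzero $u_+$.
\end{theorem}

On $\R^n$ the corresponding question is the Strauss conjecture \cite{St}. Small data give global solutions exactly when $p$ exceeds the positive root $p_S(n)$ of $(n-1)p^2-(n+1)p-2$; see \cite{J,Si,GLS,YZ} and the references there. In high dimensions existence was first obtained for radial data \cite{LS}. Note that $2=p_S(Q)$.

On Heisenberg groups, Pohozaev and V\'eron \cite{PV} proved nonexistence of global solutions for $p\le(Q+1)/(Q-1)$, which is $5/3$ here, under a sign condition on the data. Global existence is known with damping and mass \cite{RT}, and with damping alone the critical power is $1+2/Q$ \cite{GP}. For the undamped equation no sharp threshold seems to have been known. The obstacle was found by Bahouri, G\'erard and Xu \cite{BGX}. Waves travelling along the centre decay only like $t^{-1/2}$, so $\|u(t)\|_\infty^{p-1}$ is not integrable when $p\le3$.

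Theorem \ref{main} leaves two questions open. We do not treat nonradial data in (a), because our proof uses $L^4$ bounds which are special to radial eigenfunctions. Also, (b) excludes scattering but does not assert blow-up.

Here is the idea behind (a). If $s$ is viewed as the time, a free wave is a sum of one-dimensional Schr\"odinger waves whose masses are odd integers. An even function of such a wave has essentially only even masses, and so it does not resonate. We commute the equation with the scaling field, following Klainerman \cite{K}, and work in spaces of Bourgain type \cite{B}. The main difficulty is that the commuted function has no further regularity, so it does resonate with the potential $|u|^{p-2}u$. Parity forces these resonances to be transversal.

Several ingredients have precedents. Transversality coming from nonresonant masses is used for quadratic Schr\"odinger systems by Hirayama \cite{Hi}. The expansion of a nonsmooth nonlinearity into harmonics is used by Masaki and Miyazaki \cite{MM}, and Masaki and Segata \cite{MSe} observed that even nonlinearities have no resonant harmonic for the Klein--Gordon equation. M\"uller and Seeger \cite{MS} analysed the wave kernel on $G$ by a decomposition in the central frequency; our parameter $k$ corresponds to their index. Part (b) uses the test function method, as in \cite{PV}; see \cite{MM2} for a related result on Schr\"odinger equations.

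\subsection*{Notation}
Throughout, $T\ge1$ is a dyadic time scale, $A$ is a large absolute constant and $\eta>0$ is small, depending on $A$ and the nonlinearity. We write $a\lea b$ if $a\le C_\eta T^{C\eta}b$ with $C$ independent of $\eta$. A quantity is \emph{negligible} if it is $O(T^{-N})$ for every $N$. We put $\jb{a}=1+|a|$, $\partial=(\partial_t,X_1,X_2)$ and
$$\Omega_T=\{|t|\les T,\ |x|\les T,\ |s|\les T^2\}.$$
We fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$ and set $\beta=\chi-\chi(2\,\cdot)$. The letters $\psi,\tilde\psi$ denote smooth functions of $t/T$ supported where $t\sim T$. We ignore powers of $2\pi$.

\subsection*{Outline of paper}
Section \ref{linear} contains the linear theory. In Section \ref{framework} we state a more general theorem and reduce it to one estimate. Section \ref{first} treats three classes of potentials. In Section \ref{refined} we decompose the solution, and in Section \ref{final} we complete the proof of the estimate. Section \ref{necessity} proves (b).

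\section{Radial waves on the Heisenberg group}\label{linear}

Until Section \ref{necessity} all functions are radial, so that $\cL=-\Delta_x-\frac14|x|^2\partial_s^2$. Put
$$D=x\cdot\nabla_x,\qquad S_0=t\partial_t+2s\partial_s,\qquad S=S_0+D.$$
The field $S$ generates the dilations $\delta_rw(t,s,x)=w(rt,r^2s,rx)$, and $\Box S=(S+2)\Box$.

The operator $\cL_\mu=-\Delta_x+\frac14\mu^2|x|^2$ has the orthonormal radial eigenfunctions
$$\phi_m^\mu(x)=(|\mu|/2\pi)^{1/2}L_{(m-1)/2}(|\mu||x|^2/2)\,e^{-|\mu||x|^2/4},\qquad m=1,3,5,\dots,$$
with eigenvalues $\lambda^2=m|\mu|$. Let $R=(m/|\mu|)^{1/2}$, and let $\phi$ be either $\phi_m^\mu$ or $\lambda^{-1}|\nabla\phi_m^\mu|$. The standard bounds for Laguerre functions \cite[Lemma 1.5.3]{Th} give Gaussian decay for $|x|\ge4R$, and
\begin{equation}\label{lag}
\|\phi\|_\infty\les|\mu|^{1/2},\qquad R^{1/2}\|\phi\|_4+\||x|^{1/2}\phi\|_4+R^{1/2}\||x|^{-1/2}\phi\|_2\les\log 2m.
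\end{equation}
Also $D\phi_m^\mu$ is a combination of $\phi^\mu_{m-2},\phi^\mu_m,\phi^\mu_{m+2}$ with coefficients $O(m)$.

We write $w=\iint e^{i(t\tau-s\mu)}\hat w\,d\tau d\mu$ with $\hat w=\sum_m\hat w_m(\tau,\mu)\phi_m^\mu$, and identify multipliers with their symbols. For $\zeta=(\tau,\mu)$ let
$$\nu=\tau^2/\mu,\qquad c=\mu/\tau,\qquad v=1/|c|,\qquad\text{so that }\zeta=\nu(c,c^2).$$
We call $\nu$ the \emph{mass}. The symbol of $\Box$ is $|\mu|(m-|\nu|)$. With $f_m=v^{-2}\hat w_m$,
\begin{equation}\label{elem}
w=\sum_m\int w^{\nu,m}\,d\nu,\qquad w^{\nu,m}=\int e^{i(t\tau-s\tau^2/\nu)}f_m(\nu,\tau)\phi_m^\mu\,d\tau .
\end{equation}
Here $\delta_r$ replaces $f_m$ by $r^{-2}f_m(\nu,\tau/r)$, so $S$ acts on $f_m$ as $-\tau\partial_\tau-2$.

\subsection*{Scale invariant norms}
We say that $w$ has \emph{polynomial spectrum} if $|\tau|^{\pm1}$, $|\mu|^{\pm1}$ and $m$ are bounded by a fixed power of $T$ wherever $\hat w_m\ne0$. The power may depend on $\eta$. Let $d_m=||\nu|-m|+T^{-3A/\eta}$ and $d(\nu)=\min_md_m$, and define
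$$\|w\|_X^2=\sum_m\iint|\tau|d_m|\hat w_m|^2,\qquad \|w\|_Y^2=\sum_m\iint|\tau|v^{-2}d_m|\hat w_m|^2.$$
Put $\varpi=(|\nu|d_m)^{-1}$. These are the norms of $b=(b_m)$ in $L^2(d\nu\,d\tau/|\tau|;\ell^2)$, where
\begin{equation}\label{b}
|f_m|=|\nu|^{-1/2}\varpi^{1/2}b_m\ \text{ for }X,\qquad |f_m|=v|\nu|^{-1/2}\varpi^{1/2}b_m\ \text{ for }Y.
\end{equation}
Let $\Theta=(1+|\nu|/m)^{1/2}$, so that $v/R\le\Theta$. On polynomial ranges we have
\begin{equation}\label{logs}
\sum_m\frac{\Theta}{d_m}\lea\frac1{d(\nu)},\qquad \int_j^{j+1}\Big(1+\frac{\jb j}{|\nu|}\Big)\frac{d\nu}{d(\nu)}\lea1,\qquad \sum_m\int\Theta\varpi\,d\nu\lea1.
\end{equation}

\begin{proposition}\label{decay}
If $w$ has polynomial spectrum and $|s|\les T^2$, then
$$\sum_m\int\|w^{\nu,m}(t,s,\cdot)\|_{L^2_x}\,d\nu\lea|s|^{-1/2}(\|w\|_X+\|Sw\|_X).$$
\end{proposition}

\begin{proof}
On a dyadic interval $|\tau|\sim\tau_0$, the supremum and the variation of $f_m$ are bounded by the $L^2(d\tau/|\tau|)$ norms of $f_m$ and $\tau\partial_\tau f_m$. By \eqref{b} and \eqref{logs} it suffices to prove, for each subinterval $J$, that
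\begin{equation}\label{osc}
\Big\|\int_Je^{i(t\tau-s\tau^2/\nu)}\phi_m^\mu\,d\tau\Big\|_2^2\lea\tau_0^2/\sigma,\qquad\sigma=|s|\tau_0^2/|\nu|.
\end{equation}
We may assume $\sigma\ge1$.

Suppose $\sigma\ge T^\eta m$. We have $\phi_m^\mu=|\mu|^{i\Xi/2}\phi_m^1$, where $\Xi=-i(D+1)$ is self-adjoint and $\|\Xi^N\phi_m^1\|_2\les_Nm^N$. So the part of $\phi_m^1$ where the spectral parameter $\xi$ of $\Xi$ satisfies $|\xi|\ge\sigma/100$ is negligible. For the other $\xi$, the phase $t\tau-s\tau^2/\nu+\xi\log|\tau|$ has second derivative of size $|s/\nu|$. Van der Corput's lemma gives \eqref{osc}.

Suppose $\sigma<T^\eta m$. By \cite[7.414.2]{GR} and Bernstein's bound for Legendre polynomials,
$$\jb{\phi_m^\mu,\phi_m^{r^2\mu}}=\frac{2r}{1+r^2}P_{(m-1)/2}\Big(1-2\Big(\frac{1-r^2}{1+r^2}\Big)^2\Big)=O\big((m|1-r|)^{-1/2}\big)$$
for $\frac12\le r\le2$. Expand the square in \eqref{osc}, write $\tau'=r\tau$ and apply van der Corput's lemma in $\tau$. This gives the bound
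$$\tau_0^2\int_{1/2}^2\jb{\sigma(1-r)}^{-1/2}(m|1-r|)^{-1/2}dr\lea\tau_0^2(\sigma m)^{-1/2}\lea\tau_0^2/\sigma.\qedhere$$
\end{proof}

\subsection*{Norms at time scale $T$}
Let $\tau_T=|\tau|+1/T$, $\mu_*=\max(|\mu|,|\mu|^{1-\eta})$ and
$$q_T=|\lambda^2-(\tau-i/T)^2|\sim(||\tau|-\lambda|+1/T)(|\tau|+\lambda+1/T).$$
The squared norms of $\mathcal X_T$, $\cN_T$ and $\mathcal Y_T$ are obtained by integrating $|\hat w_m|^2$ against
$$\tau_Tq_T/\mu_*,\qquad \tau_T/(\mu_*q_T),\qquad \mu_*q_T/\tau_T$$
respectively, and summing in $m$. Thus $\mathcal Y_T$ is dual to $\cN_T$. These weights vary temperately in $\tau$ at scale $1/T$, so multiplication by a Schwartz function of $t/T$ is bounded on all three spaces. If $w$ vanishes for $t<-1$ and grows at most polynomially, then
\begin{equation}\label{duh}
\|e^{-t/T}w\|_{\mathcal X_T}=\|e^{-t/T}\Box w\|_{\cN_T}.
\end{equation}

\begin{lemma}\label{crude}
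Let $g$ be supported in $\Omega_T$. Then $\|g\|_{\cN_T}\lea T^{3/2}\|g\|_2$, and for $T'\ge1$
$$\|g\|^2_{\cN_{T'}}\les(T/T'+\log2T')\|g\|^2_{\cN_T}.$$
\end{lemma}

\begin{proof}
For the first bound, note that $\tau_T/q_T\les T$, that $\|\hat g(\cdot,\mu)\|_2\les T\|g\|_2$, and that $1/\mu_*$ is locally integrable. The second is a comparison of weights if $T'\le T$. If $T'>T$, we use that $|\hat g_m|^2$ is dominated by rapidly decreasing averages of itself at scale $1/T$ in $\tau$. The averages of $\tau_{T'}/q_{T'}$ at that scale are $\les(\log 2T')\,\tau_T/q_T$.
\end{proof}

\section{A more general framework}\label{framework}

Only the parity and the size of the nonlinearity matter.

\begin{theorem}\label{general}
Let $F\in C^2(\R)$ be real and even, with $F(0)=0$ and $|F''(a)|\les|a|^\gamma$ for $|a|\le1$, where $\gamma>0$. Then Theorem \ref{main}{\rm(a)} holds for $\Box u=F(u)$.
\end{theorem}

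Replace $u$ by $\varepsilon u$ and $F$ by $F(\varepsilon\,\cdot)/\varepsilon$. The data are now $(u_0,u_1)$, and $|F''(a)|\les\varepsilon|a|^\gamma$ for $|a|\le1/\varepsilon$. Let $u_{\rm lin}$ be the free wave with these data, cut off smoothly in $-1<t<0$ so that it vanishes for $t<-1$. Then $\Box u_{\rm lin}\in C_c^\infty$. With the forward inverse of $\Box$, define
$$u^{(-1)}=0,\qquad u^{(\ell)}=u_{\rm lin}+\Box^{-1}\big(1_{t>0}F(u^{(\ell-1)})\big).$$
By finite propagation speed \cite{Me}, the iterates are supported where $|x|+|s|^{1/2}\les\jb t$. We write $u$ for an iterate and $u'$ for the preceding one.

Let $\Gamma\in\{1,S,\partial_s\}$ and $\|u\|_{(j)}=\sum_{a+b\le j}\|\partial_t^a\cL^{b/2}u\|_{L^2(G)}$. We will show by induction that, for all $T\ge1$ and $t>0$,
\begin{gather}
\|e^{-t/T}\Gamma u\|_{\mathcal X_T}\le C_0T^\eta,\label{H1}\\
\|\partial\Gamma u(t)\|_2\le C_0\jb t^{9/10},\quad\|u(t)\|_{(2)}\le C_0\jb t^2,\quad\|u(t)\|_{(3)}\le C_0\jb t^5,\label{H2}\\
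\|u(t)\|_\infty\le C_1\jb t^{-1/100},\qquad\int_0^T\|u(t)\|_\infty^2\,dt\le C_1T^{3/4}.\label{H3}
\end{gather}
The constants are chosen in the order $A,\eta,C_0,C_1,\varepsilon$. The induction rests on the next theorem.

\begin{theorem}\label{key}
Suppose that $u$ and all earlier iterates satisfy \eqref{H1}--\eqref{H3}. Let $H\in C^1(\R)$ be odd, with $|H|,|H'|\les1$. Then $\|\psi H(u)\Gamma u\|_{\cN_T}\lea1$.
\end{theorem}

We first draw some consequences of \eqref{H1} and \eqref{H2}. Let
$$\mathcal B(a)=\{|\tau|,|\mu|\gtrsim T^{-a},\ \ |\tau|,\lambda\les T^a\},$$
and let $\sharp$ denote truncation to $\mathcal B(A)$ by smooth dyadic cut-offs. Put $w=\tilde\psi u$.

\begin{lemma}\label{basic}
Assume \eqref{H1} and \eqref{H2}. Then
\begin{gather*}
\|\Gamma w-(\Gamma w)^\sharp\|_2+\|w-w^\sharp\|_\infty\les T^{-100},\qquad \|(\Gamma w)^\sharp\|_X+\|\Gamma w^\sharp\|_X\lea1,\\
\|\Gamma w\|_2\lea T^{1/2},\qquad\|w\|_\infty\lea1,\qquad\|w(t,s,\cdot)\|_{L^2_x}\lea|s|^{-1/2}.
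\end{gather*}
\end{lemma}

\begin{proof}
The $L^2$ bound for the tail follows from \eqref{H2}, using the support in $\Omega_T$ when $|\tau|$ or $|\mu|$ is small. For the $L^\infty$ bound we use Cauchy--Schwarz, \eqref{lag} and the bound for $\|u\|_{(3)}$. Indeed the integral of $\sum_m|\mu|(1+|\tau|+\lambda)^{-6}$ over the tail is $O(T^{-A})$.

On $\mathcal B(A)$ we have $\mu_*\lea|\mu|$, and $\tau_Tq_T/|\mu|$ dominates both $|\tau|d_m$ and $1/T$. This gives the $X$ and $L^2$ bounds. Cauchy--Schwarz and \eqref{logs} give $\|w^\sharp\|_\infty\lea\|\partial_sw^\sharp\|_X$. The last bound follows from Proposition \ref{decay}.
\end{proof}

Define the \emph{static part} $w^0$ of $w$ by the multiplier
$$\chi(T\lambda)+\sum_{\lambda_0>1/T\ {\rm dyadic}}\beta(\lambda/\lambda_0)\chi(10\tau/\lambda_0),$$
and let $w^1=(w-w^0)^\sharp$. On the spectrum of $w^1$ we have $\lambda\les|\tau|$, hence $|\nu|\gtrsim1$. On that of $w^0$ we have $q_T\gtrsim|\mu|$, hence
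\begin{equation}\label{half}
\|\tau_T^{1/2}\widehat{w^0}\|_2\lea1.
\end{equation}

\begin{lemma}\label{static}
Suppose that $u'$ satisfies \eqref{H1}--\eqref{H3} and that $u$ satisfies \eqref{H1} and \eqref{H2}. Then $|w^0|\lea|s|^{-1}$ on $\Omega_T$, and $u$ satisfies \eqref{H3}.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{boxw}
\Box w=\tilde\psi F(u')+2\partial_t(\tilde\psi_tu)-\tilde\psi_{tt}u.
\end{equation}
By Hulanicki's theorem \cite{Hu}, smooth compactly supported multipliers of $\cL$ have Schwartz kernels. So the first term of $w^0$ is $\lea T^{-2}$, by Lemma \ref{basic}. The term $\lambda_0$ is $\lambda_0^{-2}$ times the convolution of $\Box w$ on $\R\times G$ with an $L^1$-normalised Schwartz kernel $K$ at scale $1/\lambda_0$. With $\sigma=1+\lambda_0|x|$, the group law shows that this convolution has kernel bounded by
$$C_N\lambda_0^5\jb{\lambda_0(t-t')}^{-N}\jb{\lambda_0|x-x'|}^{-N}\jb{\lambda_0^2(s-s')/\sigma}^{-N}.$$
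For radial $g$ we have $\int\jb{\lambda_0|x-x'|}^{-N}|g|\,dx'\les\sigma^{-1}\|g\|_{L^1_x}$. By Lemma \ref{basic}, the convolutions of $|K|$ with $|u|^2$ and $|u'|^2$, restricted to $t\sim T$, are therefore $\lea\lambda_0^2(|s|+\lambda_0^{-2})^{-1}$. Let $h(t)$ be the corresponding time average of $\tilde\psi\|u'\|_\infty^2$. Then the term $\lambda_0$ is
$$\lea\varepsilon T^{-\gamma/100}\min\Big(\frac{h(t)}{\lambda_0^2},\frac1{|s|+\lambda_0^{-2}}\Big)+\frac1T\min\big(\lambda_0^{-1},\lambda_0,|s|^{-1/2}\big).$$
Summing in $\lambda_0$ gives $|w^0|\lea|s|^{-1}$. The first minimum is at most $h(t)^{1/2}$, so by \eqref{H3} for $u'$ the contribution of $w^0$ to \eqref{H3} is acceptable. Only the term with the factor $\varepsilon$ has a constant depending on $C_1$.

Now let $g$ be the dyadic piece of $w^1$ with $|\tau|\sim\tau_0$ and $|\mu|\sim\mu_0\les\tau_0^2$. The one-dimensional Strichartz inequality reads
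$$\Big\|\int e^{i(t\tau-s\tau^2/\nu)}f\,d\tau\Big\|_{L^6(\R^2)}\les|\nu|^{1/6}\|f\|_2,$$
and \eqref{lag} gives $\|\phi\|_6\lea\mu_0^{1/3}m^{-1/6}$. By \eqref{elem}--\eqref{logs}, the $L^6$ norms of $g$ and $\tau_0^{-1}\nabla_xg$ are $\lea\mu_0^{5/6}\tau_0^{-1/2}\|g\|_X$. The Bernstein and Gagliardo--Nirenberg inequalities then give
$$\|g\|_{L^6_tL^\infty}\lea\mu_0\tau_0^{-1/6}\|g\|_X\lea\mu_0^{11/12}(1+\mu_0)^{-1},\qquad\|Sg\|_{L^6_tL^\infty}\lea\mu_0^{11/12}.$$
Thus $\int_{t\sim T}\|w^1\|_\infty^2\,dt\lea T^{2/3}$. Differentiating $|g|^6$ along the orbits of $S$, we find for $t\sim T$ that
$$|g|^6\les T^{-1}\|g\|^5_{L^6L^\infty}\big(\|g\|_{L^6L^\infty}+\|Sg\|_{L^6L^\infty}\big)\lea T^{-1}\mu_0^{1/2}.$$
Bernstein's inequality and \eqref{H2} with $\Gamma=\partial_s$ also give $|g|\lea T^{9/10}\mu_0^{-1/2}$. We use the first bound for $\mu_0\le T^{15/8}$ and the second otherwise, and obtain $|w^1|\lea T^{-1/96}$. For bounded $t$, \eqref{H3} follows from \eqref{H2}.
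\end{proof}

\begin{proof}[Proof of Theorem \ref{general} from Theorem \ref{key}]
Assume \eqref{H1}--\eqref{H3} up to $u'$. The energy inequality, \eqref{H3} and Lemma \ref{basic} bound the nonlinear contribution to $\|\partial\Gamma u(t)\|_2$, for $t\le T$, by $\lea\varepsilon T^{3/8+1/2}$. The other bounds in \eqref{H2} follow from the energy inequalities for $\partial_tu$ and $\partial_t^2u$, the equation, and the Sobolev inequality $\|g\|_4\les\|\cL^{1/2}g\|_2$.

For $|a|\les T^{-1/100}$, both $F'(a)$ and $F(a)/a$ have the form $\varepsilon T^{-\gamma/100}H(a)$ with $H$ as in Theorem \ref{key}. Therefore
\begin{equation}\label{source}
\|\psi\,\Gamma(F(u'))\|_{\cN_T}\lea\varepsilon T^{-\gamma/100}.
\end{equation}
The times $0<t\les1$ are covered by Lemma \ref{crude}. We sum over $T$ in \eqref{duh} at scale $T'$, using Lemma \ref{crude}. For $T>T'$ the factor $e^{-t/T'}$ gains any power of $T'/T$. This proves \eqref{H1} for $u$, and Lemma \ref{static} closes the induction.

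The iterates are uniformly bounded, so by Gronwall's inequality they converge in the energy norm on bounded time intervals. The limit $u$ solves the equation and satisfies \eqref{H3}, and $F(u)$ satisfies \eqref{source} with $\Gamma=1$. Consider
$$I(t_0)=\int_{t_0}^\infty\frac{\sin((t-t_0)\sqrt\cL)}{\sqrt\cL}F(u(t))\,dt.$$
Pair the part $t\sim T$ with $h\in L^2(G)$. The frequencies $\lambda>T^A$ contribute $O(\varepsilon T^{-100})\|h\|_2$. For the others, $\psi F(u)$ is paired with $\tilde\psi e^{(t-t_0)/T}$ times a function whose coefficients have modulus $|\hat h_m|/q_T$. That function has $\mathcal Y_T$ norm $\lea\|h\|_2$, since
$$\mu_*\int\frac{d\tau}{\tau_Tq_T}\lea\frac{\mu_*}{\lambda^2+T^{-2}}\lea1.$$
Hence $\|I(t_0)\|_2\les\varepsilon\jb{t_0}^{-\gamma'}$ for some $\gamma'>0$, and $u$ scatters to $u_+=u-I$. On $[0,1]$ we have $u_+=u_{\rm lin}+O(\varepsilon)$, so $u_+\neq0$ for nonzero data.
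\end{proof}

\section{The first part of the proof of Theorem \ref{key}}\label{first}

By Lemma \ref{crude} we may take $T$ large. Choose $\tilde\psi=1$ near the support of $\psi$, and let $g=\psi H(w)\Gamma w$. We must pair $g$ with a unit vector $w_2$ of $\mathcal Y_T$, which we may first multiply by $\tilde\psi$.

By \eqref{H2}, $\|g\|_2+\|\partial g\|_2\les T^{10}$. As in Lemma \ref{crude}, the part of $g$ outside $\mathcal B(A/\eta)$ then has $\cN_T$ norm $O(1)$. So we may truncate $w_2$ to $\mathcal B(A/\eta)$, and then $\|w_2\|_Y\lea1$. Indeed $|\mu|d_m\les q_T$ there. The weights $1/|\tau|$ and $1/\tau_T$ differ only for $|\tau|\les1/T$, and this costs a logarithm because $w_2$ was localised in time.

By Lemmas \ref{crude} and \ref{basic} we may also replace $\Gamma w$ by $w_1=(\Gamma w)^\sharp$. It remains to prove
\begin{equation}\label{goal}
|\Lambda(\psi H(w))|\lea1,\qquad\text{where }\ \Lambda(V)=\int Vw_1w_2\,dt\,ds\,dx.
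\end{equation}
From now on we use only that $w_1,w_2$ have polynomial spectrum and that $\|w_1\|_X,\|w_2\|_Y\lea1$. Subscripts $1,2$ refer to these two functions.

Define
$$\|V\|_*=\||x|^{-1/2}V\|_2,\qquad\tn V=\big\|\sup_{1\le r\le2}|\delta_rV|\big\|_*.$$
The second norm is monotone in $|V|$, and
\begin{equation}\label{sob}
\tn V^2\les\|V\|_*(\|V\|_*+\|SV\|_*).
\end{equation}
The rescaling
\begin{equation}\label{scale}
(V,w_1,w_2)\mapsto(M^2\delta_MV,\ M^2\delta_Mw_1,\ M\delta_Mw_2)
\end{equation}
preserves $\Lambda$, $\|V\|_*$, $\tn V$, $\|w_1\|_X$ and $\|w_2\|_Y$.

\begin{proposition}\label{maj}
If $V$ is supported in $\Omega_T$, then $|\Lambda(V)|\lea\tn V$.
\end{proposition}

\begin{proof}
Let $W_i=w_i^{\nu_i,m_i}$. Average over dilations and apply Cauchy--Schwarz, first in $r$ and then in $(t,s,x)$. This gives
$$\Big(\int|VW_1W_2|\Big)^2\les\tn V^2\int_1^2\!\!\int_1^2\||x|^{1/2}\delta_{r}W_1\,\delta_{r'}W_2\|_{L^2(\Omega_T)}^2\,dr\,dr'.$$
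Put $\rho=c_1/c_2$. For large $N$, the frequencies with $|\rho-1|<T^{-N}$ are handled by the trivial pointwise bound. The map $(\tau_1,\tau_2)\mapsto\zeta_1+\zeta_2$ is at most two-to-one on the rest, with Jacobian $2|c_1-c_2|$. By \eqref{lag}, $v_2\||x|^{1/2}\phi_1\phi_2\|_2^2\lea\Theta_2$. By Plancherel's theorem and \eqref{b}, the last integral is
$$\lea\Theta_2\varpi_1\varpi_2\int_1^2\!\!\int_1^2\!\!\iint b_1(\tau_1/r)^2b_2(\tau_2/r')^2\frac{|\rho|}{|\rho-1|+T^{-N}}\frac{d\tau_1d\tau_2}{|\tau_1\tau_2|}\,dr\,dr'.$$
Rescale $\tau_1,\tau_2$ and integrate in $r$ first. The result is $\lea\Theta_2\varpi_1\varpi_2\|b_1\|^2\|b_2\|^2$, with norms in $L^2(d\tau/|\tau|)$. Cauchy--Schwarz in $(\nu_i,m_i)$ and \eqref{logs} finish the proof.
\end{proof}

\begin{proposition}\label{hardy}
If $V$ is supported in $\Omega_T$, $|V|\lea\jb s^{-1}$ and $\|\tau_T^{1/2}\hat V\|_2\lea1$, then $|\Lambda(V)|\lea1$.
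\end{proposition}

\begin{proof}
Split $w_1=w_1'+w_1''$, with $|\nu|\ge\frac12$ in the first term and $|\nu|<\frac12$ in the second. For fixed $s$, apply Plancherel's theorem in $t$ and Cauchy--Schwarz in $\nu$ to \eqref{elem}. With \eqref{lag}, \eqref{b} and \eqref{logs} this gives
$$\||x|^{1/2}w_1'\|_{L^\infty_sL^2_{t,x}}+\||x|^{-1/2}w_2\|_{L^\infty_sL^2_{t,x}}+\||\partial_t|^{-1/2}w_2\|_{L^\infty_{s,x}L^2_t}\lea1.$$
For the first term we used the operator inequality $|x|\le2\cL_\mu^{1/2}/|\mu|$, and $R/d_m\les v/d(\nu)$ for $|\nu|\ge\frac12$. The first two bounds dispose of $w_1'$.

On the spectrum of $w_1''$ we have $d_m\ge\frac12$, so $\||\tau|^{1/2}\hat w_1''\|_2\lea1$. Only polynomially bounded time frequencies of $V$ contribute. By Cauchy--Schwarz, $\hat w_1''$ and this part of $\hat V$ are controlled in $L^1_\tau$ by their weighted $L^2_\tau$ norms, up to logarithms. Young's inequality in $\tau$ now gives $\||\partial_t|^{1/2}(Vw_1'')\|_{L^1_{s,x}L^2_t}\lea1$ for this part of $V$, and the third bound applies.
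\end{proof}

The next proposition is where parity enters. For $1\les k\le T^{O(1)}$ put
$$\cR=\{t\sim k,\ |s|\sim k,\ |x|\les T^\eta\},\qquad\Sigma=\{\zeta:\ |c|\sim1,\ |\nu|\gtrsim1\}.$$
The operator $D+\frac12$ is skew-adjoint for the inner product $\jb{\cdot,\cdot}_*$ of $L^2(dx/|x|)$. Let $\cW=(1+|D+\frac12|/|\nu|)^{-1}$.

\begin{proposition}\label{odd}
Let $V$ be supported in $\cR$, with
$$\|V\|_*+\|SV\|_*\lea k^{1/2},\qquad\|1_\Sigma\,d(\nu)\cW\hat V\|_*\lea k^{-1/2}.$$
Then $|\Lambda(PV)|\lea1$ for every bounded multiplier $P(\zeta)$ supported in $\Sigma$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to the masses.} Let $h(\nu)^2$ be the supremum of $\jb{\cW\hat V,\hat V}_*$ over the points of $\Sigma$ with mass $\nu$. At fixed $\nu$ we have $\tau\partial_\tau\hat V=(D-3)\hat V-\widehat{SV}$, and $D+\frac12$ drops out of the derivative of $\jb{\cW\hat V,\hat V}_*$. Since $d\tau d\mu\sim|\nu|\,d\nu\,d\tau/|\tau|$ on $\Sigma$, the hypotheses give
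\begin{equation}\label{h}
\int|\nu|d(\nu)h(\nu)^2\,d\nu\lea1.
\end{equation}

Let $\zeta_0=-\zeta_1-\zeta_2\in\Sigma$ be the frequency of $V$, and put $\kappa=\nu_0+\nu_1+\nu_2$. From $\sum\nu_ic_i=\sum\nu_ic_i^2=0$ we get
\begin{equation}\label{res}
\nu_i\nu_j(c_i-c_j)^2=-\kappa\mu_l,\qquad\{i,j,l\}=\{0,1,2\}.
\end{equation}
For fixed $\nu_1,\nu_2$ and $\rho=c_1/c_2$, it follows that
$$\kappa=\frac{\nu_1\nu_2(\rho-1)^2}{\nu_1\rho^2+\nu_2},\qquad\frac{d\nu_0}{\kappa}=\frac{2c_2}{c_0}\frac{d\rho}{\rho-1}.$$
Together with \eqref{b}, this gives on each of at most two branches
$$|f_1f_2|\,d\tau_1d\tau_2\sim(\varpi_1\varpi_2)^{1/2}b_1b_2\,v_2|\nu_0/\kappa|^{1/2}\,d\nu_0\frac{d\tau_2}{|\tau_2|}.$$

Let $y=|x|\phi_1\phi_2$, cut off smoothly to $|x|\les T^\eta$, and let $B^2=\jb{\cW^{-1}y,y}_*$. Then $|\int\hat V\phi_1\phi_2\,dx|\le h(\nu_0)B$. For fixed masses the ratio $\tau_1/\tau_2$ is constant. We apply Cauchy--Schwarz in $\tau_2$, and then in the remaining variables. By \eqref{h} and \eqref{logs}, it suffices to find $\omega(\nu_0,\nu_1,\nu_2)$ such that
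\begin{equation}\label{omega}
\frac{v_2^2B^2}{|\kappa|}\lea\Theta_2\,\omega,\qquad\iiint\frac{\omega\,d\nu_0d\nu_1d\nu_2}{|\nu_1\nu_2|\,d(\nu_0)d(\nu_1)d(\nu_2)}\lea1.
\end{equation}
The integral runs over polynomial ranges. We may assume $|\kappa|>T^{-N}$ in it, because $h$ is polynomially bounded and $|\kappa|^{-1/2}$ is locally integrable. We take
$$\omega=\frac1{\jb{\nu_0+\nu_1}}+\Big(1+\Big|\frac{\nu_2}{\nu_0}\Big|\Big)\Big(\frac1{\jb\kappa}+1_{|\kappa|<1/4}\frac{\min(1,|\nu_1|,|\nu_2|)}{|\kappa|}\Big).$$

\emph{Step 2: the first bound in \eqref{omega}.} Let $l_i=\min(|\mu_i|,R_i^{-1})$ and $e_i=\min(1,l_i)$. By \eqref{lag} and H\"older's inequality,
$$B^2\lea\min(e_1l_2,l_1e_2)\big(1+(\lambda_1+\lambda_2)/|\nu_0|\big).$$
We have $\lambda_il_i\le|\mu_i|$, $|\mu_0|\sim|\nu_0|\gtrsim1$ and $\mu_0+\mu_1+\mu_2=0$. Hence $B^2\lea l_i+|\mu_i/\mu_0|$ for $i=1,2$. In particular
\begin{equation}\label{B}
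B^2\lea|\mu_1|,\qquad v_2^2B^2\lea\min\big(|\nu_2|,\ \Theta_2v_2+|\nu_2/\nu_0|\big).
\end{equation}

Suppose that $v_2\gg1$ and $|\tau_2|\ll|\tau_0|$. Then $\zeta_1=-\zeta_0+O(|\tau_2|)$, so $|\nu_0+\nu_1|\les|\tau_2|$. By \eqref{res}, $|\kappa|\sim|\nu_2|=v_2|\tau_2|$. Thus \eqref{B} gives $v_2^2B^2/|\kappa|\lea\Theta_2/\jb{\tau_2}$, which is acceptable.

Otherwise $v_2\les1+|\nu_2/\nu_0|$. Then \eqref{B} suffices unless $|\kappa|\ll1$ and $|\nu_1|\ll1$. In that case $|\nu_2|\sim|\nu_0|$, and \eqref{res} with $l=1$ gives $(c_0-c_2)^2\les|\kappa|(1+c_2^2)$. So $v_2\sim1$. Now \eqref{res} with $l=2$ gives $|\nu_1|(c_0-c_1)^2\les|\kappa|$. Hence $B^2\lea|\mu_1|\les|\nu_1|+|\kappa|$, as required.

\emph{Step 3: the second bound in \eqref{omega}.} By \eqref{logs}, the terms of $\omega$ without $1/|\kappa|$ reduce to sums over integers $\nu_i$ of
$$\frac1{\jb{\nu_1}\jb{\nu_2}\jb{\nu_0+\nu_1}},\qquad\frac1{\jb{\nu_1}\jb{\nu_2}\jb\kappa},\qquad\frac1{\jb{\nu_1}\jb{\nu_0}\jb\kappa}.$$
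These sums are $\lea1$. In the remaining term $|\kappa|<\frac14$. A sum of three odd integers is odd, so $d(\nu_i)\ge\frac14$ for some $i$. Integrate first in this $\nu_i$. The factor $1/|\kappa|$ costs a logarithm, and if $i\neq0$ the minimum removes the singularity of $1/|\nu_i|$ at the origin. By \eqref{logs} we are left with the last two sums, restricted to $|\kappa|\les1$.
\end{proof}

\section{A refined decomposition of $w$}\label{refined}

For $n\gtrsim1$ let $\mathcal S_n=\int n\chi_0(n\log r)\,\delta_r\,dr/r$, where $\chi_0$ is a smooth bump with integral $1$ and small support. Let $\mathcal D_n$ be the same average of the dilations in $x$ alone.

Let $M$ be dyadic with $k=T/M\ge T^\eta$, and put $n=kT^{-\eta}$. For odd $m$ of either sign with $|m|\le n$, let $\Pi_m$ be the projection on the level $|m|$, multiplied by $\beta(v/M)\chi(8(\nu-m))$. Define
$$U_m=\mathcal S_n\Pi_mw^1,\qquad U^M(\alpha)=\sum_{|m|\le n}e^{im\alpha}U_m,\qquad U^M=U^M(0).$$
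Note that $\Pi_mw^1=\Pi_mw^\sharp$, and that only $O(\log T)$ values of $M$ occur. The function $U^M(\alpha)$ is real, and $U^M(\alpha+\pi)=-U^M(\alpha)$.

\begin{lemma}\label{rest}
We have $\tn{w^1-\sum_MU^M}\lea1$.
\end{lemma}

\begin{proof}
By \eqref{lag}, any $g$ with polynomial spectrum satisfies
$$\|g\|_*^2\lea\iint|\tau||\nu|^{-1/2}\Big(\sum_mm^{-1/4}|\hat g_m|\Big)^2.$$
If $|\nu|\gtrsim1$ and $d_m\gtrsim1$ on the spectrum, then $\|g\|_*\lea\|g\|_X$. By \eqref{sob} this takes care of the part of $w^1$ away from $|\nu|=m$.

Where $d_m<\frac13$ and $v\sim M$, we have $\tau_Tq_T/|\mu|\gtrsim m/T$. So the part $g$ of $w^1$ in this set with levels at least $m_0$ has $\|g\|_*+\|Sg\|_*\lea(k/m_0)^{1/2}$. By \eqref{sob} this takes care of $k<T^\eta$, and of the levels above $n$. For the remaining part we use \eqref{sob} with $\|(1-\mathcal S_n)g\|_*\les n^{-1}\|Sg\|_*$.
\end{proof}

Now fix $M$, replace $w$ by $M^2\delta_Mw$, and write $U=U^M$. Then $t\sim k$ on the support of $w$, and $|\tau|\sim|\mu|\sim|m|$ on the spectrum of $U_m$. The numbers $\sigma_m=\|\Pi_mw^1\|_2+\|S\Pi_mw^1\|_2$ satisfy
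\begin{equation}\label{sigma}
\sum_m|m|\sigma_m^2\lea k,\qquad\|S^aD^bU_m\|_*\lea n^{\max(a-1,0)}|m|^b\sigma_m.
\end{equation}
The $U_m$ have disjoint spectra in $\zeta$. So, uniformly in $\alpha$,
\begin{equation}\label{U}
\|U\|_*+\|SU\|_*\lea k^{1/2},\qquad\|DU\|_*+\|SDU\|_*\lea k.
\end{equation}
By Proposition \ref{decay},
\begin{equation}\label{Udecay}
\sum_m\|U_m(t,s,\cdot)\|_{L^2_x}\lea k^{-1/2}\qquad\text{for }|s|\sim k.
\end{equation}

For $t\sim k$, the function $U_m$ is negligible outside $\cR$. For large $|x|$ this is the Gaussian decay of the eigenfunctions. For $|s|\not\sim k$, integrate by parts with $\tau\partial_\tau$ in \eqref{elem}. Each step costs $O(n)$ and gains a factor $|t\tau-2s\mu|\gtrsim k$.

On $\cR$ the function $U_m$ oscillates like $e^{im\theta}$, where $\theta=t^2/(4s)$. To measure this we use
$$\cT=t\partial_t+s\partial_s-\theta\partial_\alpha,\qquad\cT_j=t\partial_t+s\partial_s-ij\theta,\qquad P_j=\partial_t^2+ij\partial_s.$$
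The point is that $\cT$ obeys the chain rule. The symbol of $P_j$ is $\mu(j-\nu)$, and direct computation gives
\begin{equation}\label{id}
t^2P_j=S_0^2-4s\cT_j\partial_s-t\partial_t-4s\partial_s=S_0^2-4\partial_s\circ s\cT_j+3t\partial_t+4s\partial_s.
\end{equation}
Apply the first form to $\partial_s^{-1}U_m$ and use \eqref{sigma}. With the norm taken over $t\sim|s|\sim k$, we obtain
\begin{equation}\label{TU}
\|\cT U\|_{L^2_\alpha,*}\lea k^{1/2}+k\Big(\sum_m\|(\nu-m)\hat U_m\|_2^2\Big)^{1/2}\lea k.
\end{equation}
The last inequality is the $X$ bound. The second form of \eqref{id} shows that, for $f$ supported in $t\sim|s|\sim k$,
\begin{equation}\label{Pj}
P_jf=t^{-2}S_0^2f+\partial_te_1+\partial_se_2+k^{-1}e_3,\qquad|e_i|\les k^{-1}(|f|+|\cT_jf|).
\end{equation}
The term $t^{-2}S_0^2f$ can be absorbed in the $e_i$ if we add $k^{-1}|S_0f|$ to their bound.

Since $F$ is even, the equation improves \eqref{TU}.

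\begin{lemma}\label{improve}
We have $\|\cT U\|_{L^2_\alpha,*}\lea k^{1/2}$ on $t\sim|s|\sim k$.
\end{lemma}

\begin{proof}
By \eqref{TU} it suffices to show that the numbers $\|(\nu-m)\hat U_m\|_2$ have $\ell^2$ norm $\lea k^{-1/2}$. By duality, each equals $|m|^{-1}|\jb{\Box w,E}|$, where $E=|m||\mu|^{-1}(\Pi_m\mathcal S_n^*g)^\sharp$ and $\|g\|_2=1$. Like $U_m$, the function $E$ is negligible outside $\cR$ for $t\sim k$. The radial inequality $|x||E|^2\les\|E\|_{L^2_x}\|\nabla_xE\|_{L^2_x}$ gives
\begin{equation}\label{E}
\||x|^{1/2}E\|_{L^2_{t,s}L^\infty_x}\les|m|^{1/2}.
\end{equation}

The last two terms of \eqref{boxw} contribute $\les k^{-1}\sigma_m$, where $\sigma_m$ is formed with other cut-offs $\tilde\psi$. This is acceptable by \eqref{sigma}. It remains to prove
\begin{equation}\label{Fpair}
|\jb{\tilde\psi F(u'),E}|\lea|m|^{1/2}k^{-1/2}.
\end{equation}
Here $u'$ and $F$ have been rescaled. After changing $F$ outside the range allowed by \eqref{H3}, it is even and $|F'(a)|\les|a|$ on $\R$.

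Decompose $u'$ in the same way as $u$, with a larger time cut-off. Let $U'$ be the sum of its pieces with parameter comparable to $M$. Lemmas \ref{basic}, \ref{static} and \ref{rest} give $\|1_\cR(u'-U')\|_*\lea1$. By Lemma \ref{basic} and \eqref{Udecay},
$$\||x|^{-1/2}1_\cR(F(u')-F(U'))\|_{L^2_{t,s}L^1_x}\lea k^{-1/2}.$$
By \eqref{E} we may therefore replace $u'$ by $U'$.

Cut off $\tilde\psi F(U'(\alpha))$ smoothly to $|s|\sim k$, and expand it as $\sum f_je^{ij\alpha}$. Only even $j$ occur, while $|\nu-m|\le\frac14$ on the spectrum of $E$. So $E=P_jE_j$, where $\hat E_j=\hat E/(\mu(j-\nu))$. The functions $E_j$, $\partial_tE_j$ and $\partial_sE_j$ satisfy \eqref{E} with an extra factor $\jb{j-m}^{-1}$.

Write $\jb{f_j,E}=\jb{P_jf_j,E_j}$ and apply \eqref{Pj}, with its first term absorbed. We use Cauchy--Schwarz in $j$, Parseval's identity in $\alpha$, the chain rule and \eqref{Udecay}. This gives
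$$\sum_j|\jb{f_j,E}|\lea|m|^{1/2}k^{-3/2}\big\||U'|+|S_0U'|+|\cT U'|\big\|_{L^2_\alpha,*}.$$
The last norm is $\lea k$ by \eqref{U} and \eqref{TU}. This proves \eqref{Fpair}.
\end{proof}

\section{The final step in the proof of Theorem \ref{key}}\label{final}

We return to \eqref{goal} in the original variables. Let $U=\sum_MU^M$. Since $H$ is Lipschitz and $H(0)=0$,
$$|H(w)-H(w^0)-H(U)|\les|w-w^0-U|+\min(|w^0|,|U|).$$
We restrict everything to $\Omega_T$ by a cut-off in $(s,x)$, and multiply by $\psi$. The first term on the right has $\tn\cdot\lea1$, by Lemma \ref{rest} and the tail bound in the proof of Lemma \ref{basic}. Up to a negligible error, the second is $\lea\sum_M(TM)^{-1}1_{\cR_M}$ by Lemma \ref{static}, where
$$\cR_M=\{t\sim T,\ |s|\sim TM,\ |x|\les T^\eta M\}.$$
Each summand has $\tn\cdot\lea1$. So Proposition \ref{maj} applies to both terms.

Proposition \ref{hardy} applies to $\psi H(w^0)$. Its hypotheses follow from Lemma \ref{static} and \eqref{half}, because Lipschitz maps fixing $0$ preserve the Sobolev space of order $\frac12$ in $t$.

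Up to a negligible error, $\psi H(U)$ is a sum of $O(\log T)$ terms
$$f=\psi\,\beta\Big(\frac{|s|}{TM}\Big)\chi\Big(\frac{|x|}{CT^\eta M}\Big)H\Big(\sum_{M'\sim M}U^{M'}\Big).$$
Fix $M$ and rescale by \eqref{scale}. Define $f(\alpha)$ by inserting $U^{M'}(\alpha)$. By \eqref{U}, Lemma \ref{improve} and the chain rule,
\begin{equation}\label{f}
\sup_\alpha(\|f\|_*+\|Sf\|_*)+\|\cT f\|_{L^2_\alpha,*}\lea k^{1/2}.
\end{equation}

Let $g=\mathcal S_n\mathcal D_nf$. The function $(1-\mathcal D_n)f$ is bounded by $n^{-1}$ times an average of dilates of $|Df|$, and $\tn{Df}\lea k$ by the chain rule, \eqref{U} and \eqref{sob}. The function $(1-\mathcal S_n)\mathcal D_nf$ is handled by \eqref{sob}. Thus $\tn{f-g}\lea1$, and by Proposition \ref{maj} it remains to bound $\Lambda(g)$.

The mollifiers commute with $\cT$, so $g$ satisfies \eqref{f}. It is supported in a region $\cR$, and each application of $S$ or $D$ to it costs $O(n)$. Since $H$ is odd,
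$$g(\alpha)=\sum_{j\ {\rm odd}}g_je^{ij\alpha}.$$
We split the frequencies of $g=g(0)$ into three parts.

\emph{Small frequencies.} Let $P=\chi(|\zeta|/a)$, where $a$ is a small constant. Let $Z=\theta^{-1}(t\partial_t+s\partial_s)$, with its coefficients cut off smoothly outside $\cR$. These coefficients are $O(1)$ and have gradients $O(1/k)$. Hence $\|ZPg_j\|_*\le\frac12\|Pg_j\|_*$, and $[P,Z]$ has norm $O(1/k)$. Since $(Z-ij)g_j=\theta^{-1}\cT_jg_j$ and $j\ne0$,
$$|j|\,\|Pg_j\|_*\les k^{-1}(\|g_j\|_*+\|\cT_jg_j\|_*).$$
Summing in $j$ gives $\|Pg\|_*\lea k^{-1/2}$, and \eqref{sob} gives $\tn{Pg}\lea1$. As $Pg$ is negligible outside a slightly larger region, Proposition \ref{maj} applies.

\emph{Frequencies with $|\zeta|\gtrsim1$ and $|c|\not\sim1$.} Here $|t\tau-2s\mu|\gtrsim k|\zeta|$ on $\cR$. Each integration by parts with $S_0$ in the definition of $\hat g$ gains a factor $n/(k|\zeta|)$. So this part is negligible.

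\emph{Frequencies in $\Sigma$.} We apply \eqref{Pj} to $g_j$ and expand $S_0^2=S^2-2SD+D^2$. On $\Sigma$ the operator $|\mu|^{-1}\cW D$ is bounded. Hence
\begin{align*}
\Big(\sum_j\|1_\Sigma(\nu-j)\cW\hat g_j\|_*^2\Big)^{1/2}
&\les k^{-1}\big\||g|+|\cT g|\big\|_{L^2_\alpha,*}\\
&\quad+k^{-2}\big\||S^2g|+|SDg|+|Dg|\big\|_{L^2_\alpha,*}\lea k^{-1/2}.
\end{align*}
Since $\sum_{j\ \rm odd}|\nu-j|^{-2}\les\operatorname{dist}(\nu,2\mathbb Z+1)^{-2}$, Cauchy--Schwarz gives $\|1_\Sigma\,d(\nu)\cW\hat g\|_*\lea k^{-1/2}$. Proposition \ref{odd} applies to this last part.

We have proved \eqref{goal}, and with it Theorems \ref{key}, \ref{general} and \ref{main}(a).

\section{The necessity of $p>2$}\label{necessity}

Let $1<p\le2$ and suppose that $u$ scatters to $u_+\ne0$. Let $\varrho=(|x|^4+16s^2)^{1/4}$, and take $\psi\ge0$ nonzero. Consider free waves
$$W=\int e^{i(\pm t\sqrt{m|\mu|}-s\mu)}a(\mu)\Phi(|\mu|^{1/2}x)\,d\mu.$$
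Here $a\in C_c^\infty$ is supported in one open half-line, and $\Phi$ is a special Hermite function with eigenvalue $m$ for the corresponding twisted Laplacian. By the Riemann--Lebesgue lemma, $\jb{u_+(t),W(t)}$ has a limit as $t\to\infty$. Since the special Hermite functions are complete \cite{Th}, the limit is nonzero for some $W$. The same then holds for $\jb{u(t),W(t)}$.

For $t\sim T$, stationary phase gives $|W|\les T^{-1/2}\jb{|x|}^{-N}$, and $W$ is negligible in $L^2$ where $\varrho\ge C\sqrt T$. Put
$$\varphi_r=\big(\psi\,\chi(\varrho/r)\big)^{2p'},\qquad I(r)=\int|u|^p\varphi_r,\qquad J(r)=\int_{\varrho\ge r}|u|^p\varphi_r.$$
The $L^{p'}$ norm of $W$ over $t\sim T$, $\varrho\le C\sqrt T$ is $O(T^{2/p'-1/2})$. So H\"older's inequality gives
\begin{equation}\label{lower}
I(r)\gtrsim T^{2-p/2}\qquad\text{for }r\ge C\sqrt T.
\end{equation}
On the other hand, testing the equation against $\varphi_r$ gives
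\begin{equation}\label{upper}
I(r)\les(Tr^4)^{1/p'}\big(T^{-2}I(r)^{1/p}+r^{-2}J(r)^{1/p}\big).
\end{equation}
Hence $I(r)\les Tr^{4-2p'}$ for $r\le T$.

If $p<2$, take $r=C\sqrt T$. Since $3-p'<2-p/2$, this contradicts \eqref{lower} for large $T$.

If $p=2$, then $I(T)\les T$. So $J(r)\les T/\log T$ for some dyadic $r\in[C\sqrt T,T^{3/4}]$. For this $r$, \eqref{upper} gives $I(r)=o(T)$, which again contradicts \eqref{lower}. This proves Theorem \ref{main}(b).

\end{document}
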